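\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[Degeneration of tunnel numbers by counting]{An elementary proof of the Li--Qiu theorem on the degeneration of tunnel numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Qiu found, for each $n$, a prime knot that is not meridionally primitive and whose tunnel number does not increase under connected sum with any knot of bridge number at most $n$. We give a short proof of their theorem. The knots are explicit, and the necessary lower bounds come from counting homomorphisms to a symmetric group.
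\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $k\subset S^3$ be a knot with exterior $E(k)$. A Heegaard splitting of $E(k)$ is a decomposition $E(k)=V\cup_S W$ along a closed surface $S$, where $V$ is a handlebody and $W$ is a compression body with $\partial_-W=\partial E(k)$. The least genus of such a surface is the Heegaard genus $g(E(k))$. The tunnel number $t(k)=g(E(k))-1$ is the least number of arcs that must be drilled out of $E(k)$ to leave a handlebody.

Any two knots satisfy
$$t(k_1\# k_2)\le t(k_1)+t(k_2)+1,$$
and much work has gone into the gap between the two sides. We recall the results closest to this paper.

(1) The gap can be large. Morimoto \cite{Mo1} found knots with $t(k_1\#k_2)<t(k_1)+t(k_2)$, and Kobayashi \cite{K} made the difference arbitrarily large with composite summands. Morimoto \cite{Mo3} bounded $t(k_1\#k_2)$ from above in terms of a free tangle decomposition of $k_1$. Nogueira \cite{No} used this bound to obtain prime knots with $t(k_1\#k_2)=t(k_1)+t(k_2)-2$.

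(2) The gap can be zero, by Moriah and Rubinstein \cite{MR} and by Morimoto, Sakuma and Yokota \cite{MSY}. It is never zero when a summand is meridionally primitive (Definition~\ref{Dprim}). Morimoto \cite{Mo2} conjectured the converse, and Kobayashi and Rieck \cite{KR} disproved it with composite summands.

For prime summands the conjecture reads as follows \cite[Conjecture 7.14]{Mh}.

\begin{conjecture}\label{conj}
If two prime knots satisfy $t(k_1\#k_2)\le t(k_1)+t(k_2)$, then one of them is meridionally primitive.
\end{conjecture}

Li and Qiu refuted this with the next theorem. Our purpose is to give a simpler proof of it.

\begin{theorem}[Li--Qiu \cite{LQ}]\label{Tmain}
Let $n\ge 3$ be an integer. Some prime knot $k$ has both of the following properties:
\begin{enumerate}
\item it is not meridionally primitive;
\item $t(k\#k')\le t(k)$ whenever $k'$ is a knot of bridge number at most $n$.
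\end{enumerate}
\end{theorem}

Apply the theorem once to get a knot $k'$, and again, with $n$ at least the bridge number of $k'$, to get a knot $k$. This pair violates Conjecture~\ref{conj}. Our examples also answer a problem of Morimoto \cite[Problem 2.6]{Mo3} for every even number of strings. The case of two strings is due to Nogueira \cite{No}.

\begin{corollary}\label{Cfree}
For every even $n\ge2$, there is a prime knot of tunnel number $2n-1$ with an $n$-string free tangle decomposition.
\end{corollary}

The difficulty in Theorem~\ref{Tmain} lies in bounding Heegaard genus from below. For this, Li and Qiu use high distance knots \cite{MMS}, a theorem on amalgamations of high distance splittings \cite{QWZ}, untelescoping \cite{ST}, an analysis of strongly irreducible surfaces, and the classification of splittings of circle products \cite{Sch}. We replace all of this by a count. We build a 2-string tangle whose group is free of rank two and has roughly $|G|^2$ homomorphisms to a large symmetric group $G$, all agreeing on the punctured boundary sphere. Inserting $n$ copies of it into a trefoil gives a knot group with more than $|G|^{2n-1}$ homomorphisms that agree on a meridian. Such a group needs $2n$ generators besides the meridian. Apart from textbook facts, the only result we quote is Lickorish's criterion for primeness \cite{L}, which plays no part in the genus estimates.

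The upper bound, Lemma~\ref{Lupper}, is not new. It is a slightly weaker form of \cite[Proposition 3.1]{Mo3}, and its idea of joining a tangle sphere to a bridge sphere is also used in \cite{LQ}. We include a proof. Counting homomorphisms to finite groups is a classical method in knot theory (see \cite{F}), and here it plays a role like that of the quantum invariants in \cite{MSY}. It is also standard that such homomorphisms are unchanged by suitable powers of Dehn twists (see \cite{BD} for a recent use). The new ingredient is the tangle of Lemma~\ref{Ltangle}.

\section{Meridionally primitive knots and tangles}\label{Spre}

\begin{notation}
We work in the PL category, and $I=[0,1]$. An open regular neighborhood of $X$ is written $N(X)$, and the order of a finite group $G$ is written $|G|$. Maps and permutations are composed from right to left. A homeomorphism and the map it induces on $\pi_1$ have the same name.
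\end{notation}

\begin{definition}\label{Dprim}
A Heegaard splitting $E(k)=V\cup_SW$ is \emph{$\mu$-primitive} if an annulus in $W$ joins a meridian in $\partial E(k)$ to a curve in $S$ that crosses the boundary of an essential disk of $V$ exactly once. The knot $k$ is \emph{meridionally primitive} if $E(k)$ has a $\mu$-primitive splitting of genus $g(E(k))$.
\end{definition}

\begin{lemma}\label{Lcount}
Let $G$ be a finite group, $r$ a positive integer, and $x\in\pi_1(E(k))$ a meridian. Suppose that more than $|G|^{r-1}$ homomorphisms $\pi_1(E(k))\to G$ take the same value at $x$. Then $g(E(k))\ge r$, and every $\mu$-primitive splitting of $E(k)$ has genus at least $r+1$.
\end{lemma}

\begin{proof}
If $x$ and $s$ further elements generate $\pi_1(E(k))$, then at most $|G|^s$ homomorphisms take a given value at $x$, so $s\ge r$. For a splitting $V\cup_SW$ of genus $g$, the free group $\pi_1(V)$ has rank $g$ and maps onto $\pi_1(E(k))$. Thus we may take $s=g$. If the splitting is $\mu$-primitive, the curve in Definition~\ref{Dprim} represents a member of a basis of $\pi_1(V)$, and this member maps to a conjugate of $x^{\pm1}$. After conjugating the whole generating set, we may take $s=g-1$.
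\end{proof}

\begin{definition}
An \emph{$n$-string tangle} $(B,\tau)$ is a 3--ball $B$ with a union $\tau$ of $n$ disjoint properly embedded arcs. It is \emph{trivial} if it is homeomorphic as a pair to $(D^2,\{n\text{ points}\})\times I$, and \emph{free} if its exterior $B-N(\tau)$ is a handlebody, necessarily of genus $n$. An \emph{$n$-string free tangle decomposition} of $k$ is a decomposition of $(S^3,k)$ along a sphere into two free $n$-string tangles. A 2-string tangle is \emph{prime} if it is nontrivial and every sphere in $B$ meeting $\tau$ transversely in two points bounds a ball that meets $\tau$ in an unknotted arc.
\end{definition}

\begin{theorem}[Lickorish \cite{L}]\label{TL}
\leavevmode
\begin{enumerate}
\item If a sphere divides $(S^3,k)$ into two prime 2-string tangles, then the knot $k$ is prime.
\item If a properly embedded disk meets each string of a 2-string tangle once and divides it into two prime tangles, then the tangle is prime.
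\end{enumerate}
\end{theorem}

We will apply this through the following well-known observation.

\begin{lemma}\label{Lfreeprime}
A nontrivial free 2-string tangle is prime.
\end{lemma}

\begin{proof}
Let $H$ be the tangle exterior. A sphere meeting the strings twice cuts a knot exterior $E$ off $H$ along a meridional annulus. The core of this annulus has infinite order in $H_1(H)$. Hence $\pi_1(E)$ is a factor in a decomposition of $\pi_1(H)$ as a free product amalgamated over $\mathbb Z$. As a subgroup of a free group, $\pi_1(E)$ is free, so $E$ is the exterior of the unknot.
\end{proof}

\section{The construction}\label{Sc}

Fix an even integer $n\ge2$. Choose a prime $q\ge5$ with $(q+2)!\ge(q+2)^{8n}$, and let $G$ be the symmetric group on $\{1,\dots,q+2\}$. Since $(q-2)!>|G|/(q+2)^4$, we have
\begin{equation}\label{Eq}
\bigl((q-2)!\bigr)^{2n}>|G|^{2n-1}.
\end{equation}
The integer $|G|/q$ is prime to $q$, so it has a multiple $j$ with $j\equiv1\pmod q$. This exponent has two properties:
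\begin{equation}\label{Ej}
\begin{aligned}
w^j&=w &&\text{if $w\in G$ is a $q$-cycle,}\\
w^j&=1 &&\text{if $w\in G$ is odd and has a fixed point.}
\end{aligned}
\end{equation}
The first is clear. For the second, note that an element of order divisible by $q$ is either a $q$-cycle, which is even, or a $q$-cycle times a disjoint transposition, which has no fixed point. The order of any other element divides $|G|/q$.

Let $B=D^2\times I$, and let $\tau_0=\{p_1,p_2\}\times I$ be the trivial tangle. Write $H_0$ for its exterior and $\Sigma$ for the 4-holed sphere $H_0\cap\partial B$. Choose a diameter $\delta$ of $D^2$ separating $p_1$ from $p_2$, and a base point in $\partial\delta\times I$. The disk $\delta\times I$ cuts $H_0$ into two solid tori, whose fundamental groups are generated by meridians $x_1$ and $x_2$ of the strings. Thus $\pi_1(H_0)$ is free on $x_1,x_2$. Define $\theta_0\colon\pi_1(H_0)\to G$ by
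$$\theta_0(x_1)=u=(1\ 2),\qquad \theta_0(x_2)=v=(1\ 3),$$
and let $\theta\colon\pi_1(\Sigma)\to G$ be the homomorphism it induces.

\begin{lemma}\label{Ltangle}
There is a free 2-string tangle $(B,\tau)$, with strings joining $(p_i,0)$ to $(p_i,1)$ for $i=1,2$, such that $\theta$ extends to $\pi_1(B-N(\tau))$ in at least $\bigl((q-2)!\bigr)^2$ ways.
\end{lemma}

\begin{proof}
Place $B$ in $S^3$, and put $W=\overline{S^3-H_0}$ and $F=\partial W=\partial H_0$. We will remove $H_0$ and glue it back after twisting $W$ along two annuli. The exponent $j$ is chosen so that our homomorphisms detect the twisting at only one end of each annulus.

\medskip
\noindent\emph{Step 1. Curves on $F$.}
The circle $\sigma=\partial(\delta\times I)$ divides $F$ into once-punctured tori $F_1$ and $F_2$. In $F_i$, let $\alpha_i$ be a meridian of the $i$th string, and let $\lambda_i$ be the boundary of a meridian disk of the $i$th solid torus of $H_0$, meeting $\alpha_i$ once. Then $\alpha_i$ bounds a disk in $W$, and $\pi_1(H_0)$ is obtained from $\pi_1(F)$ by killing $\lambda_1$ and $\lambda_2$. Orient these curves, and let $\beta_i\subset F_i$ be a simple closed curve with
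$$\lambda_i=(q-1)\alpha_i+\beta_i\quad\text{in }H_1(F_i).$$

Collapsing $\sigma$ to a point gives a surjection $\pi_1(F)\to H_1(F_1)*H_1(F_2)$, and $\alpha_i,\beta_i$ is a basis of the $i$th factor. For $a_i,b_i\in G$ with $a_ib_i=b_ia_i$, we denote by
$$[a_1,b_1;a_2,b_2]\colon\pi_1(F)\to G$$
the homomorphism that factors through this surjection and sends $\alpha_i$ to $a_i$ and $\beta_i$ to $b_i$. Since $\Sigma=F-N(\alpha_1\cup\alpha_2)$, the image of $\pi_1(\Sigma)$ in the free product is generated by $\alpha_1$ and $\alpha_2$. So the restriction of $[a_1,b_1;a_2,b_2]$ to $\pi_1(\Sigma)$ depends only on $a_1$ and $a_2$. It is $\theta$ when $(a_1,a_2)=(u,v)$, because $\theta_0$ induces $[u,1;v,1]$ on $\pi_1(F)$.

\medskip
\noindent\emph{Step 2. The tangle.}
Let $\gamma_1\subset F$ be a band sum of $\beta_1$ and $\alpha_2$, and let $\gamma_2\subset F$ be a band sum of $\beta_2$ and $\alpha_1$. We take each band to cross $\sigma$ once, away from the base point. A band can reach $\alpha_i$ from either side, so we may arrange that $\gamma_1$ and $\gamma_2$ represent the conjugacy classes of $\beta_1\alpha_2$ and $\beta_2\alpha_1$ in the free product.

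The curves $\beta_1,\gamma_1,\alpha_2$ bound a pair of pants in $F$. Capping off $\alpha_2$ with a disk in $W$ and pushing the interior off $F$ gives a properly embedded annulus in $W$ with boundary $\beta_1\cup\gamma_1$. In the same way, $\beta_2\cup\gamma_2$ bounds an annulus in $W$. Let $\phi_i\colon W\to W$ be the $j$-fold twist along the $i$th annulus. On $F$ it is the product of $j$-fold Dehn twists along the disjoint curves $\gamma_i$ and $\beta_i$. We choose its direction so that the $j$-fold twist along $\beta_i$ sends $\alpha_i$ to $\alpha_i+j\beta_i$ in $H_1(F_i)$.

Put $\phi=\phi_1\circ\phi_2$, and attach a copy $H$ of $H_0$ to $W$ by $\phi|_F\colon\partial H\to\partial W$. The result is again $S^3$, because $\phi$ is a homeomorphism of $W$. In this sphere, the closed complement of the ball $\overline{S^3-B}\subset W$ is a ball with boundary $\partial B$, and it contains the arcs $\tau_0\subset W$. Identify it with $B$ by a homeomorphism that is the identity on $\partial B$. The arcs become a tangle $(B,\tau)$ whose strings have the required endpoints. Its exterior is $H$, so it is free. A homomorphism $\rho\colon\pi_1(\partial W)\to G$ factors through $\pi_1(H)$ if and only if $\rho\circ\phi$ kills $\lambda_1$ and $\lambda_2$.

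\medskip
\noindent\emph{Step 3. The extensions.}
Let $c$ be a $q$-cycle that fixes $1$ and $2$ and sends $4$ to $5$. Let $d$ be a $q$-cycle that fixes $1$ and $3$ and sends $5$ to $4$. There are $(q-2)!$ choices for each. As $c$ commutes with $u$ and $d$ commutes with $v$, we may set
$$\rho=[u,c;v,d].$$
These homomorphisms are distinct, and by Step 1 they all restrict to $\theta$. It remains to check that they factor through $\pi_1(H)$.

A $j$-fold Dehn twist along a curve $\gamma$ changes a loop by inserting $\gamma^{\pm j}$ wherever the loop crosses $\gamma$. It therefore has no effect on a homomorphism that kills $\gamma^j$. Now $\rho(\gamma_1)$ is conjugate to $cv$, which is odd and fixes $2$. By \eqref{Ej}, only the twist along $\beta_1$ contributes to $\rho\circ\phi_1$, and
$$\rho\circ\phi_1=[uc^j,c;v,d]=[uc,c;v,d].$$
This homomorphism sends $\gamma_2$ to a conjugate of $duc$, which is odd and fixes $4$. The same reasoning gives
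$$\rho\circ\phi_1\circ\phi_2=[uc,c;vd,d].$$
Since $q$ is odd, $(uc)^{q-1}c=u^{q-1}c^q=1$, and likewise $(vd)^{q-1}d=1$. Thus $\rho\circ\phi$ kills $\lambda_1$ and $\lambda_2$.
\end{proof}

We can now define the knot. Write $S^3$ as the union of the solid tori $U=D^2\times S^1$ and $U'=\partial D^2\times D^2$. Let $k_0\subset U$ be the trefoil, presented as a closed 2-braid with three crossings. Away from the crossings it is a product $\{p_1,p_2\}\times J$, where $J\subset S^1$ is an arc. Choose disjoint subarcs $I_1,\dots,I_n$ of $J$, in this order. In each ball $B_i=D^2\times I_i$, replace the trivial tangle by a copy of $\tau$. The strings of $\tau$ and $\tau_0$ join the same points, so the result is a knot, which we call $k$.

Cut $U$ along $n$ meridian disks into cylinders $Z_1,\dots,Z_n$, with $B_i\subset Z_i$ and with the three crossings in $Z_n$. Appending a braid to a tangle does not change its homeomorphism type, so every $(Z_i,k\cap Z_i)$ is homeomorphic to $(B,\tau)$.

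\begin{lemma}\label{Lprime}
The knot $k$ is prime and has an $n$-string free tangle decomposition.
\end{lemma}

\begin{proof}
If $\tau$ were trivial, $\pi_1(\Sigma)$ would map onto the group of its exterior, and $\theta$ would have at most one extension. So $\tau$ is nontrivial, and it is prime by Lemma~\ref{Lfreeprime}. By Theorem~\ref{TL}(2) and induction, the tangle in $Z_1\cup\dots\cup Z_{n-1}$ is prime. The complementary ball $Z_n\cup U'$ is obtained from $Z_n$ by adding a collar to the annulus $Z_n\cap\partial U$, so its tangle is also prime. By Theorem~\ref{TL}(1), $k$ is prime.

Next, cut $U'$ into balls $U_1'$ and $U_2'$ along the two meridian disks $\partial\delta\times D^2$. Each $Z_i$ meets each of these balls in one disk, which misses $k$. Since $n$ is even, cylinders with distinct indices of the same parity are disjoint. Hence
$$U_1'\cup Z_1\cup Z_3\cup\dots\cup Z_{n-1}\quad\text{and}\quad U_2'\cup Z_2\cup Z_4\cup\dots\cup Z_n$$
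are complementary balls in $S^3$. Each meets $k$ in $n$ arcs, and the exterior of these arcs is a boundary connected sum of $n/2$ copies of the handlebody $H$.
\end{proof}

\begin{lemma}\label{Llower}
We have $g(E(k))\ge2n$, and every $\mu$-primitive splitting of $E(k)$ has genus at least $2n+1$.
\end{lemma}

\begin{proof}
Write $E(k)=X\cup H_1\cup\dots\cup H_n$, where $H_i=E(k)\cap B_i$ is a copy of $H$ and $X$ is the closure of the rest. Then $X$ is connected, lies in $E(k_0)$, and meets $H_i$ in a copy $\Sigma_i$ of $\Sigma$. We join the base points of the $\Sigma_i$ along one component of $\partial\delta\times J\subset X$.

The trefoil group is $\langle x_1,x_2\mid x_1x_2x_1=x_2x_1x_2\rangle$, and $uvu=vuv$. So $x_1\mapsto u$, $x_2\mapsto v$ defines a homomorphism on it. This induces a homomorphism $\pi_1(X)\to G$ that restricts to $\theta$ on every $\pi_1(\Sigma_i)$. By van Kampen's theorem, we can extend it to $\pi_1(E(k))$ by choosing an extension of $\theta$ to each $\pi_1(H_i)$, independently. By Lemma~\ref{Ltangle} and \eqref{Eq}, this gives more than $|G|^{2n-1}$ homomorphisms. They all agree on a meridian lying in $X$, so Lemma~\ref{Lcount} applies with $r=2n$.
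\end{proof}

\section{Proof of the main theorem}\label{Sproof}

All that is left is the matching upper bound.

\begin{lemma}[Morimoto \cite{Mo3}]\label{Lupper}
Suppose that $k$ has an $n$-string free tangle decomposition, and let $k'$ be a knot, possibly trivial, of bridge number at most $n$. Then $g(E(k\#k'))\le2n$.
\end{lemma}

\begin{proof}
The tangle sphere divides $E(k)$ into genus $n$ handlebodies $M_1$ and $M_2$. An $n$-bridge sphere for $k'$, not necessarily minimal, divides $E(k')$ into exteriors $M_1'$ and $M_2'$ of trivial tangles. Each of the tori $\partial E(k)$ and $\partial E(k')$ is divided into $2n$ meridional annuli, which lie alternately on the two sides. Orient the knots, and glue the tori by an orientation-reversing homeomorphism that matches oriented meridians and takes the annuli of $M_i$ to those of $M_i'$. Call the resulting closed manifold $Y$.

There are $n-1$ disks in $M_i'$, separating the strings, that cut $M_i'$ into collars of its $n$ annuli. Thus $V_i=M_i\cup M_i'$ is obtained from $M_i$ by adding collars and $n-1$ one-handles. Hence $Y=V_1\cup V_2$ is a Heegaard splitting of genus $2n-1$. Let $\ell$ be a boundary circle of one of the annuli. It lies on the Heegaard surface. Moreover, $Y-N(\ell)$ consists of $E(k)$ and $E(k')$ glued along a single meridional annulus, so it is $E(k\#k')$.

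Push $\ell$ across a vertical annulus $A$ in a collar of $\partial V_1$ to a curve $\ell'$ inside $V_1$, and let $e$ be a spanning arc of $A$. What remains of $A$ in $V=V_1-N(\ell'\cup e)$ is a disk, and cutting $V$ along this disk leaves $V_1-N(A)\cong V_1$. So $V$ is a handlebody of genus $2n$. The rest of the exterior of $\ell'$ in $Y$ consists of $V_2$ and a collar of the boundary torus, joined by a one-handle along $e$. This is a compression body, and we have a genus $2n$ splitting of $E(k\#k')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain} and Corollary~\ref{Cfree}]
Increasing $n$ only strengthens the theorem, so we may assume that $n$ is even. Let $k$ be the knot of Section~\ref{Sc}. By Lemma~\ref{Lprime}, it is prime and has an $n$-string free tangle decomposition. Lemma~\ref{Lupper} with $k'$ trivial gives $g(E(k))\le2n$. By Lemma~\ref{Llower}, $g(E(k))=2n$, and no splitting of this genus is $\mu$-primitive. Thus $t(k)=2n-1$ and $k$ is not meridionally primitive. Finally, if $k'$ has bridge number at most $n$, then Lemma~\ref{Lupper} gives $t(k\#k')\le2n-1=t(k)$.
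\end{proof}

\begin{remark}
The count shows that the group of $k$ has rank $2n$. It is a quotient of the group of $k\#k'$, so $t(k\#k')=t(k)$ for all the knots $k'$ above. This agrees with Schirmer's theorem \cite{Sc} that $t(k_1\#k_2)\ge\max\{t(k_1),t(k_2)\}$ for all knots.
\end{remark}

\end{document}
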